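\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{Covering Any Point Set with Few Plane Paths\\ of Openness Close to $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane straight-line graph is \emph{$\varphi$-open} if every vertex has an incident angle of size at least $\varphi$. Aichholzer et al.\ conjectured that every finite point set in general position has a $\frac{3\pi}{2}$-open spanning path, and they showed that no larger constant is possible. We prove that the conjecture holds up to $n^{o(1)}$ missing edges, and that the barrier at $\frac{3\pi}{2}$ then disappears. For every $\eps>0$, any $n$ points in general position can be covered by $n^{o(1)}$ pairwise disjoint plane paths that are all $(2\pi-\eps)$-open. If the points have spread $\Delta$, then $O(\log\Delta)$ paths suffice, and there is a single plane spanning path that is $(2\pi-\eps)$-open at all but $O(n^{2/3}\log^{1/3}\Delta)$ vertices. The conjecture itself remains open.
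\end{abstract}

\section{Introduction}
How sharply can a non-crossing path be made to turn at every point of a given set? Aichholzer et al.~\cite{A} studied this question for several classes of plane straight-line graphs. They found the best possible angle for triangulations and for spanning trees, and they left one class unresolved, the spanning paths. In this paper we ask what can be achieved if a few edges of the path may be missing. We find that $n^{o(1)}$ missing edges are enough to make all angles along the path acute, and even arbitrarily small.

\paragraph{Background.}
It is shown in~\cite{A} that every point set in general position has a plane spanning path whose angles are at most $\frac{3\pi}{4}$. For points in convex position the bound improves to $\frac{\pi}{2}$. This cannot be lowered, because of a set consisting of one far point and many nearly collinear ones. The main open problem of~\cite{A} is the following.

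\begin{conjecture}[\cite{A}]\label{conj}
Every finite point set in general position has a plane spanning path whose angles are all at most $\frac{\pi}{2}$.
\end{conjecture}

The same paper observes that a perfect matching is $2\pi$-open, but a matching has only $n/2$ edges. Between matchings and spanning paths lie the plane forests whose components are paths. Conjecture~\ref{conj} says that one component suffices for the angle $\frac{\pi}{2}$. We are not aware of any earlier sublinear bound on the number of components for this angle.

\paragraph{Related Work.}
Much more is known if edges may cross. Fekete and Woeginger~\cite{FW} proved that there is always a spanning path with angles at most $\frac{\pi}{2}$. Biniaz~\cite{B} confirmed their conjecture that the same holds for spanning cycles on a large even number of points. Before that, Dumitrescu, Pach, and T\'oth~\cite{DPT} had covered every set of even size by two such cycles. They also showed that large uniformly random sets almost surely have a spanning cycle with angles at most $\eps$. Our results give angles at most $\eps$ on arbitrary point sets and without crossings, at the price of a few missing edges.

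Our starting point is the construction by Abellanas et al.~\cite{AGHNR} of a plane path that alternates between two sets separated by a line. It repeatedly removes an endpoint of the upper hull edge that crosses the line; see~\cite{KKLV} for a recent use. That path can have many large angles. We avoid them by letting the separating line move, and we bound the distance that it travels. The balanced cuts in Section~\ref{sec:general} are an elementary instance of the ham-sandwich technique behind equitable subdivisions~\cite{BKS}.

\paragraph{Definitions and Notation.}
All point sets are finite subsets of $\R^2$ with no three points collinear, and $\CH(S)$ is the convex hull of $S$. The coordinates of a point $p$ are $x(p)$ and $y(p)$. Logarithms have base two, and $0<\eps\le1$ throughout. The \emph{spread} of $S$ is the ratio of the largest to the smallest distance between two of its points.

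The \emph{angle} of a path at an inner vertex is the smaller of the two angles between its edges. A path is \emph{$\eps$-sharp} if all its angles are at most $\eps$. In the language of~\cite{A} this means that it is $(2\pi-\eps)$-open. A \emph{path forest} on $S$ is a plane straight-line graph with vertex set $S$ whose components are paths; single points count as paths. We write $c_\eps(S)$ for the least number of components in a path forest on $S$ whose paths are all $\eps$-sharp. On $n$ points such a forest has $n-c_\eps(S)$ edges.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Point sets & Missing edges & Angles larger than $\eps$\\\hline
\rule[-6pt]{0pt}{21pt}arbitrary & $2^{O(\sqrt{\log n\log\log n})}$ & none\\\hline
\rule[-6pt]{0pt}{19pt}spread at most $\Delta$ & $O(\log\Delta)$ & none\\\hline
\rule[-6pt]{0pt}{19pt}spread at most $\Delta$ & none & $O(n^{2/3}\log^{1/3}\Delta)$\\\hline
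\end{tabular}
\caption{Distance from an $\eps$-sharp plane spanning path, for fixed $\eps$ and $\Delta\ge2$.}
\label{tab}
\end{table}

\paragraph{Results.}
Section~\ref{sec:peel} constructs a sharp path that uses up one of two distant groups of points, regardless of what lies between them. In Section~\ref{sec:forests} we deduce that $c_\eps(S)=O(\eps^{-4}\log\Delta)$ for sets of spread at most $\Delta$. We then prove our main result, $c_\eps(S)=n^{o(1)}$ for all sets of $n$ points. It holds even if $\eps$ tends to zero, provided that $1/\eps=n^{o(1)}$, and this range is best possible. Section~\ref{sec:paths} treats a single spanning path. For spread $2^{o(n)}$ we obtain one that meets the bound of Conjecture~\ref{conj}, with room to spare, at all but $o(n)$ vertices. We do not prove the conjecture itself. Table~\ref{tab} lists the bounds.

\section{Peeling Paths}\label{sec:peel}

In this section we build paths that remove points from the convex hull one at a time. We begin with two observations.

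Let $P=\langle p_1,\dots,p_k\rangle$ be a path on points of $S$, and put $S_i=S\setminus\{p_1,\dots,p_i\}$. We call $P$ a \emph{peeling path} of $S$ if each $p_i$ is a vertex of $\CH(S_{i-1})$ and each edge $p_ip_{i+1}$ meets $\CH(S_i)$ only in $p_{i+1}$. All later edges lie in $\CH(S_i)$. Hence $P$ is plane and disjoint from $\CH(S_k)$. A path forest lies in the convex hull of its vertices, so we obtain the following.

\begin{obs}\label{obs:add}
If $P$ is an $\eps$-sharp peeling path of $S$, then $c_\eps(S)\le1+c_\eps(S\setminus P)$. If $\CH(A)$ and $\CH(B)$ are disjoint, then $c_\eps(A\cup B)\le c_\eps(A)+c_\eps(B)$.
\end{obs}

For a point set $U$ let $u_U(s)$ be the largest $y$ with $(s,y)\in\CH(U)$. This function is concave and piecewise linear. The linear pieces of its graph are the \emph{upper edges} of $U$, and their endpoints are the \emph{upper vertices}. We name an upper edge by its endpoints from left to right. An upper edge $vw$ \emph{spans} $s$ if $x(v)\le s\le x(w)$.

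\begin{obs}\label{obs:see}
Let $wp$ be an upper edge of $U$, and let $qq'$ be an upper edge of $T=U\setminus\{p\}$ with $x(w)\le x(q)<x(p)$. Then
\begin{itemize}
\item[(i)] the slope of $qp$ is at least the slope of $wp$;
\item[(ii)] $p$ lies strictly above the line $qq'$, so the segment $pq$ meets $\CH(T)$ only in $q$;
\item[(iii)] every $t\in T$ with $x(t)\ge x(q)$ lies on or below the line $qp$.
\end{itemize}
The mirror image of this statement holds as well.
\end{obs}
\begin{proof}
The set $T$ lies on or below the line $wp$, which gives (i). Since $w\in T$, concavity shows that the slope of $qq'$ is at most that of $wp$. So $p$ is on or above the line $qq'$, and it is not on it by general position. As $T$ lies on or below the line $qq'$, both (ii) and (iii) follow.
\end{proof}

The next lemma is our main tool. It makes no assumption on the points outside $L\cup R$, except that they lie in the lower half-plane.

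\begin{lemma}\label{lem:run}
Let $h=\eps/32$, and let $S$ lie in the half-plane $y\le0$. Let $L$ and $R$ be nonempty subsets of $S$ that lie on or above the line $y=-h(x+3)$, with $x\le-1$ on $L$ and $x\ge1$ on $R$. Then $S$ has an $\eps$-sharp peeling path that contains all of $L$ or all of $R$. No edge of this path has both endpoints in $L$ or both endpoints in $R$.
\end{lemma}
\begin{proof}
Let $l\in L$ and $r\in R$. Then $y(l)\ge-2h$, and $(x(r)+3)/(x(r)-\frac12)\le8$. Consequently the following holds for every non-vertical line through a point $z$ with $y(z)\le0$:
\begin{equation}\label{eq:slope}
\begin{array}{l}
\text{if $x(z)\ge-\frac12$ and $l$ is on or below the line, then its slope is at most $8h$;}\\[3pt]
\text{if $x(z)\le\frac12$ and $r$ is on or below the line, then its slope is at least $-8h$.}
\end{array}
\end{equation}

We maintain the current endpoint $p$ of the path, the set $U$ consisting of $p$ and the unvisited points, and a number $s$. The invariant is that $p$ is an endpoint of an upper edge of $U$ that spans $s$, and that
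\begin{equation}\label{eq:inv}
|s|\le\tfrac12\qquad\text{and}\qquad 8h|s|\le-u_U(s).
\end{equation}
The role of $p$ alternates between right endpoint and left endpoint. Initially $U=S$ and $s=0$, and $p$ is the right endpoint of an upper edge that spans $0$.

Let $T=U\setminus\{p\}$. If $T$ is disjoint from $L$ or from $R$, we stop. Otherwise fix $l\in L\cap T$ and $r\in R\cap T$. We describe the step in which $p$ is the right endpoint of the upper edge $wp$. The other step is its mirror image and uses the other half of~\eqref{eq:slope}.

Applying~\eqref{eq:slope} with $z=(s,u_U(s))$ shows that the slope of $wp$ lies in $[-8h,8h]$. Call an upper vertex $q$ of $T$ a \emph{candidate} if $x(w)\le x(q)\le s$ and $x(q)<x(p)$. Every candidate is the left endpoint of an upper edge of $T$, because $r$ lies to its right. Let $q$ be the rightmost candidate for which $qp$ has slope at most $16h$. It exists because $w$ qualifies. Let $qq'$ be the upper edge of $T$ that starts at $q$.

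We append $q$ to the path. By Observation~\ref{obs:see} this is a peeling step, and the slope of $qp$ lies in $[-16h,16h]$. Put $s'=\min\{s,x(q')\}$. Then $q$ is the left endpoint of an upper edge of $T$ that spans $s'$. It remains to verify~\eqref{eq:inv} for $T$ and $s'$.

\begin{description}
\item[Case 1] $x(q')\ge s$.

Here $s'=s$ and $u_T(s)\le u_U(s)$, so~\eqref{eq:inv} persists.

\item[Case 2] $x(q')<s$.

Now $s'=x(q')$ and $q'$ is a candidate. By the choice of $q$, the slope of $q'p$ exceeds $16h$. Therefore
\[
u_T(s')=y(q')<y(p)-16h\,(x(p)-s').
\]
On the other hand, the slope bound for $wp$ gives
\[
u_U(s)\ge y(p)-8h\,(x(p)-s)\ge y(p)-8h\,(x(p)-s').
\]
Subtracting, we get $u_U(s)-u_T(s')\ge8h\,(x(p)-s')\ge8h\,|s-s'|$. Together with~\eqref{eq:inv} this yields $8h|s'|\le-u_T(s')$.

If $x(l)\ge x(q')$, then $l$ would lie on or below the line $q'p$ by Observation~\ref{obs:see}(iii). This contradicts~\eqref{eq:slope} with $z=p$. Hence $x(l)<s'<x(r)$. The segment $lr$ lies on or above the line $y=-h(x+3)$, so $-u_T(s')\le h(s'+3)$. It follows that $8|s'|\le s'+3$, and thus $|s'|\le\frac37<\frac12$.
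\end{description}

When the process stops, the path contains $L$ or $R$. Its edges lead alternately to the left and to the right, and their slopes lie in $[-16h,16h]$. So all its angles are at most $2\arctan(16h)\le\eps$. Finally, its vertices alternately satisfy $x\ge-\frac12$ and $x\le\frac12$, which gives the last claim.
\end{proof}

\section{Path Forests}\label{sec:forests}

We now bound $c_\eps(S)$, first in terms of the spread (Section~\ref{sec:spread}) and then in terms of $n$ alone (Section~\ref{sec:general}). Throughout, $h=\eps/32$.

\subsection{Point Sets of Bounded Spread}\label{sec:spread}

\begin{theorem}\label{thm:spread}
Every point set of spread at most $\Delta$, where $\Delta\ge2$, has a $(2\pi-\eps)$-open path forest with $O(\eps^{-4}\log\Delta)$ components.
\end{theorem}

The theorem follows from $\lfloor\log\Delta\rfloor+1$ applications of the next lemma, after which at most one point is left.

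\begin{lemma}\label{lem:halve}
Every point set $S$ of diameter at most $D$ has a subset $S'$ of diameter at most $D/2$ such that $c_\eps(S)\le c_\eps(S')+O(\eps^{-4})$.
\end{lemma}
\begin{proof}
Put $\gamma=h/18$. Cover $S$ by $O(\gamma^{-4})$ grid cells of diameter at most $\gamma^2D/56$. Let $U\subseteq S$ have diameter larger than $D/2$. We show that $U$ has an $\eps$-sharp peeling path that contains all points of $U$ in some nonempty cell. The lemma then follows from Observation~\ref{obs:add}, since each cell is emptied only once.

Orient the boundary of $\CH(U)$ counterclockwise; if $|U|=2$, regard it as a polygon with two edges. Its length exceeds $D$. Split the circle of directions into at most $7/\gamma$ arcs of length at most $\gamma$. The edges whose directions lie in one arc form a chain, and one of these chains has length $\ell\ge\gamma D/7$. Let $a$ and $b$ be its endpoints.

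Every edge of the chain makes an angle of at most $\gamma$ with $ab$. Hence
\[
|ab|\ge\ell\cos\gamma\ge\gamma D/14,
\]
and the chain stays within distance $\ell\sin\gamma\le|ab|\tan\gamma\le2\gamma|ab|$ of the line $ab$. So $U$ has a supporting line that is parallel to $ab$ and within this distance of it.

Apply a similarity that maps this supporting line to $y=0$, puts $U$ below it, and gives $x(a)=-2$ and $x(b)=2$. Then $y(a)=y(b)\ge-8\gamma$, and each cell has diameter at most $\gamma$. Let $L$ and $R$ consist of the points of $U$ in the cells of $a$ and $b$, respectively. We have $-\frac52\le x\le-1$ on $L$ and $x\ge1$ on $R$. On both sets $y\ge-9\gamma=-h/2\ge-h(x+3)$. Lemma~\ref{lem:run} now supplies the path.
\end{proof}

\subsection{General Point Sets}\label{sec:general}

A general point set may occupy linearly many scales, and then Lemma~\ref{lem:halve} alone is too slow. We therefore pair the points that are far from the bulk of the set with points inside the bulk, which disposes of all outer scales at once. Let $f(n)$ denote the maximum of $c_\eps(S)$ over all sets $S$ of at most $n$ points. We allow real values of $n$.

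\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge4$ and $B=C\eps^{-5}\log n$. Then every set of $n$ points in general position has a $(2\pi-\eps)$-open path forest with at most
\[
2B\cdot4^{\sqrt{\log n\,\log B}}
\]
components. For fixed $\eps$ this is $2^{O(\sqrt{\log n\log\log n})}$. If $\eps$ depends on $n$, then $f(n)=n^{o(1)}$ holds if and only if $1/\eps=n^{o(1)}$.
\end{theorem}

The proof rests on the following recurrence.

\begin{lemma}\label{lem:rec}
There is a number $K=O(\eps^{-5})$ such that, for every integer $M\ge2$ and every $n>0$,
\[
f(n)\le f(3n/4)+K\bigl(M+f(n/M)\bigr).
\]
\end{lemma}
\begin{proof}
Since $f$ is monotone, it suffices to bound $c_\eps(S)$ for a set $S$ of exactly $n$ points. We may assume $n\ge2M$, because otherwise $c_\eps(S)\le2M$. Let $\phi$ be the largest angle of the form $\pi/2^k$, $k\ge2$, with $\tan\phi\le h$. Put
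\[
a=1/\sin(\phi/2)\qquad\text{and}\qquad\lambda=6(a+1).
\]
Then $\phi=\Theta(\eps)$ and $\lambda=O(1/\eps)$.

\medskip\noindent\textbf{A sparse annulus.}
Take a smallest closed disk that contains at least $3n/4$ points of $S$. Let its center be the origin and let $\rho>0$ be its radius. The $M$ annuli
\[
2\rho\lambda^j\le|p|<2\rho\lambda^{j+1},\qquad 0\le j<M,
\]
are disjoint from each other and from this disk. So one of them contains at most $n/(4M)$ points of $S$. Rescale so that this annulus is $1\le|p|<\lambda$. Then $\rho\ge\lambda^{-M}/2$.

Call a point of $S$ \emph{inner} if $|p|<1$, \emph{middle} if $1\le|p|<\lambda$, and \emph{outer} otherwise. There are more inner than outer points. A subset of $S$ is \emph{balanced} if it has equally many inner and outer points. Write $e(\theta)=(\cos\theta,\sin\theta)$. After a rotation we may assume that the direction of a line through two points of $S$ is never a multiple of $\phi$.

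\medskip\noindent\textbf{Balanced cuts.}
Let $Q\subseteq S$ have at least as many inner as outer points, and let $\nu=e(\mu+\frac\pi2)$, where $\mu$ is a multiple of $\phi$. We claim that for some $t\in[-1,1]$ the set
\[
Q_t=\{p\in Q:\langle p,\nu\rangle>t\}
\]
is balanced. Indeed, consider the number of inner points of $Q_t$ minus the number of outer points. It is at most $0$ for $t=1$ and at least $0$ for $t=-1$, and it changes by at most one at a time. We refer to the partition of $Q$ into $Q_t$ and $Q\setminus Q_t$ as a \emph{cut in direction $\mu$}. Its two parts have disjoint convex hulls. If $Q$ is balanced, then so are both parts.

Cut four balanced sets off $S$, one after the other, in the directions $0$, $\frac\pi2$, $\pi$, and $\frac{3\pi}2$. This is possible because a cut does not change the surplus of inner points in what remains. The remaining set $S_0$ lies in the square $[-1,1]^2$.

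For $\alpha<\beta\le\alpha+\pi$ let
\[
W(\alpha,\beta)=\bigl\{p:\ \langle p,e(\alpha+\tfrac\pi2)\rangle\ge-1\ \text{ and }\ \langle p,e(\beta-\tfrac\pi2)\rangle\ge-1\bigr\}.
\]
The set that we cut off in direction $\alpha$ lies in the half-plane $W(\alpha,\alpha+\pi)$. If a balanced set lies in $W(\alpha,\beta)$, then a cut in direction $\mu=\frac{\alpha+\beta}2$ splits it into two balanced sets, one in $W(\alpha,\mu)$ and one in $W(\mu,\beta)$. We bisect in this way until $\beta-\alpha=\phi$.

This partitions $S\setminus S_0$ into $4\pi/\phi=O(1/\eps)$ balanced \emph{pieces}. Each piece lies in a wedge of angle $\phi$ whose apex is at distance $a$ from the origin. By Observation~\ref{obs:add}, $c_\eps(S)$ is at most $c_\eps(S_0)$ plus the sum of $c_\eps(Q)$ over all pieces $Q$.

\medskip\noindent\textbf{The pieces.}
Let a piece $Q$ have $k$ inner, $k$ outer, and $m$ middle points. Then $m+1\le n/(4M)+1\le n/M$. If $k=0$, this already gives $c_\eps(Q)\le f(n/M)$.

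Otherwise choose new coordinates, with unit length $(a+1)/2$, in which the wedge of $Q$ is
\[
-(x+3)\tan\phi\le y\le0.
\]
In these units the inner points are within distance $2$ of the apex $(-3,0)$, so they satisfy $x\le-1$. The outer points are at distance at least $2(\lambda-a)/(a+1)\ge10$ from the apex, so they satisfy $x\ge10\cos\phi-3\ge1$. As $\tan\phi\le h$, Lemma~\ref{lem:run} applies to $Q$, with the inner points as $L$ and the outer points as $R$.

The resulting path contains $k$ pairwise non-adjacent vertices, so it has at least $2k-1$ vertices. It therefore misses at most $m+1$ points of $Q$, and
\[
c_\eps(Q)\le1+f(n/M).
\]

\medskip\noindent\textbf{The remaining set.}
The diameter of $S_0$ is less than $3$, which is at most $6\lambda^M\rho$. After $O(M\log\lambda)$ applications of Lemma~\ref{lem:halve} we are left with a set of diameter less than $\rho$. This set lies in a disk of radius less than $\rho$, so it has fewer than $3n/4$ points. Hence
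\[
c_\eps(S_0)\le f(3n/4)+O(\eps^{-5}M).
\]
Adding the contributions of the $O(1/\eps)$ pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\ge4$ and $M\ge2$, and let $x\le n$. Apply Lemma~\ref{lem:rec} to $x$, $\frac34x$, $(\frac34)^2x$, and so on. The argument drops below one after at most $3\log n$ rounds. With $C$ large enough we obtain
\[
f(x)\le3K\log n\,\bigl(M+f(x/M)\bigr)\le B\cdot\max\{M,f(x/M)\}.
\]
By induction on $d$, we have $f(x)\le B^dM$ whenever $x\le\min\{n,M^d\}$. Now choose
\[
M=\bigl\lceil2^{\sqrt{\log n\log B}}\bigr\rceil\qquad\text{and}\qquad d=\lceil\log n/\log M\rceil.
\]
Then $B^d\le B\cdot2^{\sqrt{\log n\log B}}$ and $M\le2\cdot2^{\sqrt{\log n\log B}}$, which gives the stated bound. If $1/\eps=n^{o(1)}$, then $\log B=o(\log n)$ and the bound is $n^{o(1)}$.

For the converse consider the vertices of a regular $m$-gon with $m<\pi/\eps$. Every angle determined by three of them is at least $\pi/m>\eps$. So an $\eps$-sharp path has at most two vertices, and at least $m/2$ paths are needed. Thus $f(n)=\Omega(\min\{n,1/\eps\})$.
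\end{proof}

If a connected graph is wanted, the components can be joined at little cost.

\begin{corollary}
For fixed $\eps$, every set of $n$ points in general position has a plane spanning tree in which all but $n^{o(1)}$ vertices have degree two and an incident angle of size at least $2\pi-\eps$.
\end{corollary}
\begin{proof}
Take the forest from Theorem~\ref{thm:main}, say with $k$ components, and extend it to a triangulation. Add $k-1$ edges of the triangulation to obtain a spanning tree. The only exceptional vertices are the endpoints of the paths and of the added edges, and there are at most $4k$ of them.
\end{proof}

\section{Spanning Paths}\label{sec:paths}

We finally insist on a single path and allow a few large angles instead. Here we use the alternating path of Abellanas et al.~\cite{AGHNR} unchanged, and we show that it is good for a suitable direction of the separating line.

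\begin{theorem}\label{thm:path}
Every set of $n$ points in general position with spread at most $\Delta$, where $\Delta\ge2$, has a plane spanning path with only
\[
O\bigl((\eps^{-2}n^2\log\Delta)^{1/3}\bigr)
\]
angles larger than $\eps$. For fixed $\eps$ and $\Delta=2^{o(n)}$ this number is $o(n)$.
\end{theorem}
\begin{proof}
Put $N=(\eps^2n/\log\Delta)^{2/3}$. We may assume $N\ge2$, since otherwise the bound is trivial. Call a pair of points \emph{aligned} with a direction if the sine of the angle between their segment and this direction is at most $2/N$. For a uniformly random direction this has probability $\frac2\pi\arcsin\frac2N\le\frac2N$. So some direction has at most $n^2/N$ aligned pairs and is not parallel to any line through two of the points. Let $\ell$ be a line in this direction that avoids the points and splits them as evenly as possible. We may assume that $\ell$ is the $y$-axis and that its right side has at least as many points as its left side.

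\medskip\noindent\textbf{The path.}
Start at the right endpoint of the upper edge that spans $0$. In each step let $p$ be the current endpoint of the path and let $T$ be the set of unvisited points. If $|T|=1$, go to its only point. Otherwise $T$ has points on both sides of $\ell$. In this case go to the endpoint, on the side opposite to $p$, of the upper edge of $T$ that spans $0$.

By Observation~\ref{obs:see} this is a peeling path, so it is plane. Moreover, if $|T|\ge2$, then the new edge crosses $\ell$ strictly above $u_T(0)$, while all later edges lie in $\CH(T)$. Hence the edges cross $\ell$ in order from top to bottom. For an inner vertex $p$ let $I_p\subset\ell$ be the interval between the crossings of its two edges. These intervals have pairwise disjoint interiors.

\medskip\noindent\textbf{Large angles.}
Let $d_p$ be the distance from $p$ to $\ell$. Call $p$ \emph{bad} if its angle exceeds $\eps$, and let $b$ be the number of bad points.

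For a bad point $p$, discard from $I_p$ all points that $p$ sees in a direction within $\eps/4$ of the vertical. The remaining interval $J_p$ still subtends an angle of at least $\eps/2$ at $p$. So it has length at least $\eps d_p/2$, and it lies within distance $d_p/\sin(\eps/4)\le7d_p/\eps$ of $p$.

Consider two bad points $p$ and $q$ with $d_p\le d_q$. If $|pq|>Nd_q$, then the pair is aligned with $\ell$. Otherwise we say that $q$ is \emph{close} to $p$. Fix $p$ and $s>0$, and consider the points $q$ close to $p$ with $s\le d_q<2s$. Their intervals $J_q$ have disjoint interiors and length at least $\eps s/2$, and they lie within distance $2s(N+7/\eps)$ of $p$. So there are $O(N/\eps^2)$ such points.

If $q$ is close to $p$, then $d_q$ is at least $1/N$ times the smallest distance in the set, and it is at most the diameter. By packing, $N\le n=O(\Delta^2)$. Hence $O(\log\Delta)$ ranges $[s,2s)$ cover all values of $d_q$ that occur. Counting the pairs of bad points, we obtain
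\[
\binom b2\le\frac{n^2}{N}+O\!\left(\frac{bN\log\Delta}{\eps^2}\right).
\]
Thus $b=O(n/\sqrt N+\eps^{-2}N\log\Delta)$. By the choice of $N$, both terms equal $(\eps^{-2}n^2\log\Delta)^{1/3}$.
\end{proof}

\section{Conclusion and open problems}

No constant above $\frac{3\pi}{2}$ is attainable for spanning paths. We have shown that this limit depends on very few edges: once $n^{o(1)}$ of them may be omitted, every openness below $2\pi$ is attainable on every point set.

Conjecture~\ref{conj} remains open. Lemma~\ref{lem:halve} is free to start each path anywhere on the convex hull, and we do not know how to join consecutive paths by acute angles. Two questions lie between our results and the conjecture. Is $c_\eps(S)$ bounded by a function of $\eps$ alone? Does every set of $n$ points, whatever its spread, have a plane spanning path with only $o(n)$ angles larger than $\eps$?

\begin{thebibliography}{9}

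\bibitem{AGHNR} M. Abellanas, J. Garc\'ia, G. Hern\'andez, M. Noy, and P. Ramos.
Bipartite embeddings of trees in the plane.
\emph{Discrete Applied Mathematics} \textbf{93} (1999), 141--148.

\bibitem{A} O. Aichholzer, T. Hackl, M. Hoffmann, C. Huemer, A. P\'or, F. Santos, B. Speckmann, and B. Vogtenhuber.
Maximizing maximal angles for plane straight-line graphs.
arXiv:0705.3820, 2007.

\bibitem{BKS} S. Bespamyatnikh, D. Kirkpatrick, and J. Snoeyink.
Generalizing ham sandwich cuts to equitable subdivisions.
\emph{Discrete and Computational Geometry} \textbf{24} (2000), 605--622.

\bibitem{B} A. Biniaz.
Acute tours in the plane.
In \emph{Proc. 38th International Symposium on Computational Geometry}, LIPIcs \textbf{224}, 16:1--16:8, 2022.

\bibitem{DPT} A. Dumitrescu, J. Pach, and G. T\'oth.
Drawing Hamiltonian cycles with no large angles.
\emph{Electronic Journal of Combinatorics} \textbf{19}, 2 (2012), P31.

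\bibitem{FW} S. P. Fekete and G. J. Woeginger.
Angle-restricted tours in the plane.
\emph{Computational Geometry: Theory and Applications} \textbf{8}, 4 (1997), 195--218.

\bibitem{KKLV} P. Kindermann, J. Kratochv\'il, G. Liotta, and P. Valtr.
Three edge-disjoint plane spanning paths in a point set.
arXiv:2306.07237, 2023.

\end{thebibliography}
\end{document}
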